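# Clifford Extensions of 2-Stein Curvature Tensors and Their Realization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend any suitably normalized 2-stein curvature tensor on a Clifford module $W$ to a 2-stein curvature tensor on $U\oplus W$, where $U$ generates the Clifford algebra. For $\dim U=2$ this gives deformations of the curvature tensor of complex hyperbolic space in every even dimension $n\ge 6$. They include the six-dimensional tensors of Connell and Shah, which are known not to occur on harmonic manifolds.

We solve the realization problem for these deformations: neither they nor any nearby tensor occurs at a single point of any 2-stein manifold. We also show that a 2-stein metric whose curvature agrees at every point with that of complex hyperbolic space along some vector is complex hyperbolic. In positive curvature much less is needed. One Jacobi operator with the spectrum of complex projective space, at one point, determines the metric locally.

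**Contents**

- Introduction
- 1 2-stein curvature tensors
  - 1.1 Basic facts
  - 1.2 Extension by a Clifford module
  - 1.3 Extensions by a plane
- 2 The 2-jet of the curvature of a 2-stein metric
  - 2.1 2-stein jets
  - 2.2 A one-point criterion for local symmetry
- 3 The realization problem
  - 3.1 Jets of an extension
  - 3.2 The main theorem
  - 3.3 Metrics whose curvature is everywhere an extension
  - 3.4 The case of positive curvature

## Introduction

We begin with the definition. Let $R$ be the curvature tensor of a connected Riemannian manifold $M$ of dimension $n$, and let $R_X$ be the Jacobi operator of a tangent vector $X$. The manifold is called **2-stein** if there are functions $\rho,\mu$ on $M$ with
$$\operatorname{tr}R_X=\rho|X|^2,\qquad \operatorname{tr}R_X^2=\mu|X|^4\qquad\text{for all }X .$$
The first equation is the Einstein condition. The two together are the first two of Ledger's equations for a harmonic manifold. For $n\ge5$ both $\rho$ and $\mu$ are constant, see [Be, 6.61] and [GSV, Thm. 2.4]. The same equations define 2-stein algebraic curvature tensors.

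What is known depends on the dimension.

$n=4$) The 2-stein manifolds are the half conformally flat Einstein manifolds [SV]. Most of them are inhomogeneous.

$n=5$) A 2-stein manifold has constant curvature, or is locally homothetic to $\mathrm{SU}(3)/\mathrm{SO}(3)$ or its dual [N].

$n\ge6$) No classification is available, cf. [EKNP]. The examples known to us are the harmonic spaces, including those of Damek and Ricci [DR], and certain symmetric spaces of higher rank [CGW].

Connell and Shah [CS] recently found a family $A^\theta$ of 2-stein curvature tensors on $\mathbb R^6$, in which $A^0$ is the curvature tensor of $\mathbb CH^3$. For $0<|\theta|<\pi/2$ these tensors are negatively curved and not Osserman, and they admit first derivatives that solve the differentiated 2-stein equations. So they are natural candidates for new 2-stein metrics in the first unclassified dimension.

It is proved in [CS] that they do not occur on a harmonic manifold. That proof uses the third Ledger equation and so does not apply to metrics that are only 2-stein. Realization problems for the family are left open there. We settle the realization problem, for a larger family and in all even dimensions.

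Let $R_0$ be the tensor of constant curvature $1$. For an orthogonal complex structure $J$ let $R^J$ be the curvature tensor with Jacobi operators $3\,JX\otimes JX$. Then $\pm(R_0+R^J)$ are the curvature tensors of $\mathbb CP^{n/2}$ and $\mathbb CH^{n/2}$, with holomorphic sectional curvature $\pm4$.

Write $\mathbb R^n=U\oplus W$, where $U$ is a $J$-invariant plane and $W=U^\perp$. Let $K$ be a second orthogonal complex structure on $W$. In $-(R_0+R^J)$, replace the components with four arguments in $W$ by those of $-(R_0+R^K)$, and keep all the others. The result $R^{J,K}$ is again 2-stein. The tensors $A^\theta$ are of this form with $n=6$. Our main result is the following, see Thm. 3.

**Theorem A.** *Let $n\ge6$ and $K\ne\pm J|_W$. Then $R^{J,K}$ is not the curvature tensor at any point of any 2-stein manifold. The same is true of all curvature tensors sufficiently close to it. In particular, this applies to the Connell–Shah tensors $A^\theta$ with $\sin\theta\neq0$.*

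The tensor on $W$ can be chosen much more freely. Every 2-stein tensor of nonconstant curvature on $W$ can be used, after a normalization. None of the resulting tensors is a model for a new metric, even if the model may change from point to point, see Thm. 4.

**Theorem B.** *Let $M$ be a 2-stein manifold of dimension $n\ge5$. Suppose that at every point of a nonempty open set there are a unit vector $e$ and an orthogonal complex structure $J$ with*
$$R(e,\cdot,\cdot,\cdot)=-(R_0+R^J)(e,\cdot,\cdot,\cdot).$$
*Then $M$ is locally isometric to $\mathbb CH^{n/2}$.*

For the opposite sign, one Jacobi operator at one point is enough, see Thm. 5.

**Theorem C.** *Let $M$ be a 2-stein manifold of dimension $n\ge5$. Suppose that for one unit tangent vector $e$ the eigenvalues of $R_e$ on $e^\perp$ are $4,1,\dots,1$. Then $n$ is even and $M$ is locally isometric to $\mathbb CP^{n/2}$.*

The conclusion of Theorem C is obtained in [CS, Cor. 3.5] for manifolds assumed to be both Kähler and harmonic. Chi's theorem [Ch] reaches it under a hypothesis on all Jacobi operators at all points. None of our theorems requires completeness.

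These results do not classify 2-stein manifolds, even for $n=6$. We also do not know whether the hypothesis of Theorem B at a single point suffices. Thm. 2 gives the necessary inequality that we can prove in that situation.

The paper is organized as follows. Section 1 is algebraic. It constructs the extensions, whose shape is modelled on the curvature tensor of a Damek–Ricci space [BTV]. Section 2 records the identities satisfied by $R$, $\nabla R$ and $\nabla^2R$. The use of the Lichnerowicz formula for $\Delta R$ is classical here, and its scalar form is one of the tools of [CS]. We keep the identities uncontracted, so that they show in which components $\nabla R$ can lie. Section 3 applies them. In the situation of Theorem A they give two incompatible values for the size of $\nabla R$.

## 1 2-stein curvature tensors

### 1.1 Basic facts

Let $V$ be a Euclidean vector space of dimension $n$ with orthonormal basis $(e_a)$. Scalar products of tensors are sums over all components. Our sign convention is that $A(X,Y,X,Y)$ is the sectional curvature for orthonormal $X,Y$. For an algebraic curvature tensor $A$ put
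$$A_X=A(X,\cdot,X,\cdot),\qquad A(X)=A(X,\cdot,\cdot,\cdot),$$
and let $A_{X,X'}$ be the symmetric polarization of $A_X$. The first Bianchi identity gives the decomposition into symmetric and skew parts
$$A(X,Y,X',Z)=A_{X,X'}(Y,Z)+\tfrac12A(X,X',Y,Z).\tag{1}$$

Hence $\sum_a\langle A_{X,e_a},A'_{X,e_a}\rangle=\frac34\langle A(X),A'(X)\rangle$. The Euclidean Laplacian in the variable $X$ therefore satisfies
$$\Delta_X\langle A_X,A'_X\rangle=2\langle \mathrm{Ric}\,A,A'_X\rangle+2\langle A_X,\mathrm{Ric}\,A'\rangle+6\langle A(X),A'(X)\rangle.\tag{2}$$

Let $R$ be 2-stein with constants $(\rho,\mu)$. Polarization and (2) give
$$\langle R_X,R_Y\rangle+2|R_{X,Y}|^2=\mu\quad(X,Y\text{ orthonormal}),\qquad |R|^2=\tfrac23n\big((n+2)\mu-\rho^2\big).\tag{3}$$
Every tensor $aR+bR_0$ is then 2-stein as well.

Define
$$Q(A)_{ijkl}=\sum_{p,q}\big(A_{ijpq}A_{klpq}+2A_{ipkq}A_{jplq}-2A_{iplq}A_{jpkq}\big),$$
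and let $Q(A,A')$ be its symmetric polarization. By (1),
$$Q(A)(X,Y,X,Y)=\tfrac32|A(X,Y,\cdot,\cdot)|^2+2\langle A_X,A_Y\rangle-2|A_{X,Y}|^2.\tag{4}$$

The trilinear form $\tau(A,A',A'')=\langle Q(A,A'),A''\rangle$ is totally symmetric. Indeed, it is a combination of two traces of products of three symmetric operators on $V\otimes V$, with matrices $(A_{ijpq})_{ij,pq}$ and $(A_{ipkq})_{ik,pq}$ respectively. We write $\tau(A)=\tau(A,A,A)$.

On an Einstein manifold with $\mathrm{Ric}=\rho g$ we have the Lichnerowicz formula, see e.g. [Br]:
$$\Delta R=E(R):=2\rho R-Q(R),\qquad \Delta=\textstyle\sum_a\nabla^2_{e_a,e_a}.\tag{5}$$
In particular, $E$ vanishes on the curvature tensor of an Einstein symmetric space.

For an orthogonal complex structure $J$ with $\omega=\langle J\cdot,\cdot\rangle$, put
$$R^J(X,Y,Z,T)=\omega(X,Z)\omega(Y,T)-\omega(X,T)\omega(Y,Z)+2\omega(X,Y)\omega(Z,T).$$
For a curvature tensor $C$ let $C\omega=\sum_{a,b}C(\cdot,\cdot,e_a,e_b)\,\omega_{ab}$. If $C$ is Ricci-flat, then (1) gives
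$$\langle R_0(X),C(X)\rangle=0,\qquad \langle R^J(X),C(X)\rangle=3\,(C\omega)(X,JX).\tag{6}$$

### 1.2 Extension by a Clifford module

Let $U$ and $W$ be Euclidean spaces with $\dim U=m+1\ge2$. Let $j:\wedge^2U\to\mathfrak{so}(W)$ be a linear map such that
$$|j_{u\wedge u'}w|=|u\wedge u'|\,|w|\qquad\text{for all }u,u'\in U,\ w\in W.$$
Clifford multiplication on an orthogonal module over the even Clifford algebra of $U$ has this property.

**Definition 1.** The **extension** of a curvature tensor $A'$ on $W$ is the tensor $A$ on $U\oplus W$ with the curvature symmetries given by
$$A|_U=3R_0,\qquad A|_W=A',\qquad A(u,u',x,y)=2A(u,x,u',y)=2\langle j_{u\wedge u'}x,y\rangle$$
for $u,u'\in U$ and $x,y\in W$. The components with an odd number of arguments in $U$ are zero.

The first Bianchi identity holds, since for the mixed components it reads $2-1-1=0$.

**Theorem 1.** *The extension $A$ is 2-stein if and only if $A'$ is 2-stein with constants $(3m,9m)$.*

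**Proof:** Let $X=u+w$. The $U\times U$ block of $A_X$ is $3(R_0)_u$, and the $W\times W$ block is $A'_w$. The mixed block is $(u',y)\mapsto3\langle j_{u\wedge u'}w,y\rangle$. Hence
$$\operatorname{tr}A_X=3m|u|^2+\operatorname{tr}A'_w,\qquad \operatorname{tr}A_X^2=9m|u|^4+18m|u|^2|w|^2+\operatorname{tr}(A'_w)^2.\qquad\Box$$

**Remark 1:** Suppose $\dim W>m+1$. Then every 2-stein tensor $P$ of nonconstant curvature on $W$ can be brought to the constants $(3m,9m)$ by passing to $aP+bR_0$. So the construction can be iterated.

**Remark 2:** After rescaling, the curvature tensor of a Damek–Ricci space has the form $-(R_0+A)$ for such an extension $A$, cf. [BTV]. Thus for $m\ge2$ there are extensions that are realized by nonsymmetric metrics. We do not use this remark.

### 1.3 Extensions by a plane

From now on $m=1$. Then $j$ amounts to an orthogonal complex structure $J$ on $V=U\oplus W$ which preserves $U$. We fix a sign $\epsilon=\pm1$ and an orthonormal basis $e$, $f=Je$ of $U$. We put
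$$R^\circ=\epsilon(R_0+R^J).$$
This is the curvature tensor of a complex space form, with $\rho=\epsilon(n+2)$ and $\mu=n+14$. Note that $R^J$ is the extension of $R^J|_W$.

**Definition 2.** A 2-stein tensor $R$ on $V$ is an **$\epsilon$-extension** along $U$ if $F=R-R^\circ$ vanishes whenever one of its arguments lies in $U$. We then write $P=R|_W$ and $P^\circ=R^\circ|_W$, so that $F=P-P^\circ$.

By Thm. 1, the tensors $R^{J,K}$ of the introduction are $(-1)$-extensions, with $P=-(R_0+R^K)$.

**Example 1:** Let $n=6$, $U=\operatorname{span}\{e_1,e_6\}$ and $Je_1=e_6$. Put $c=\cos\theta$ and $s=\sin\theta$. Let $J|_W$ and $K$ have the 2-forms
$$s\,(e^{23}+e^{45})-c\,(e^{25}+e^{34})\qquad\text{and}\qquad-(e^{25}+e^{34})$$
respectively. Comparison with the list of components in [CS, §5] shows that $R^{J,K}=A^\theta$. Here $K=\pm J|_W$ only if $s=0$.

The next proposition recognizes an extension from a single vector.

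**Proposition 1.** *Let $R$ be a 2-stein tensor and $e$ a unit vector. Suppose that $R_e$ has the simple eigenvalue $4\epsilon$, with unit eigenvector $f$, and equals $\epsilon$ on $W=\{e,f\}^\perp$. Put $U=\operatorname{span}\{e,f\}$, $Je=f$ and $Jf=-e$. Define $b\in\mathfrak{so}(W)$ by $R(e,f,x,y)=2\epsilon\langle bx,y\rangle$. Then the following holds.*

1) *$R_u=\epsilon\big((R_0)_u+3Ju\otimes Ju\big)$ for all $u\in U$.*
2) *$|b|^2\le n-2$. If equality holds, then $b$ is an orthogonal complex structure and $R$ is an $\epsilon$-extension along $U$ with $J|_W=b$.*
3) *$E(R)(e,f,e,f)=6\,(n-2-|b|^2)$.*

**Proof:** The tensor $A=\epsilon R-R_0$ is 2-stein. Evaluating at $e$ shows that its constants are $(3,9)$. For a unit vector $u\in U$ we have $A_u(Ju,Ju)=A(e,f,e,f)=3=|A_u|$. This forces $A_u=3Ju\otimes Ju$, which is 1).

By 1), the components of $A$ with three arguments in $U$ and one in $W$ vanish. By 1) and (1), for $x,y\in W$ and a unit vector $u\in U$,
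$$A(u,x,u,y)=0,\qquad A(u,Ju,x,y)=2A(u,x,Ju,y)=2\langle bx,y\rangle.$$

Let $w\in W$ be a unit vector. Then $\langle A_u,A_w\rangle=0$. The form $A_{u,w}$ vanishes on $U\times U$, and
$$A_{u,w}(u,y)=0,\qquad A_{u,w}(Ju,y)=\tfrac32\langle bw,y\rangle\qquad(y\in W).$$
Let $G_u(w)$ be its restriction to $W\times W$. Then (3) becomes
$$9|bw|^2+2|G_u(w)|^2=9.$$

Summing over an orthonormal basis of $W$ gives $|b|^2\le n-2$. In case of equality, $b$ is orthogonal and skew, and $G_u=0$ for all $u$. The restriction of $A(u)$ to $W$ is then totally skew, so it vanishes by the Bianchi identity. This proves 2).

Finally, $\rho=\epsilon(n+2)$ and $R(e,f,e,f)=4\epsilon$. Moreover,
$$|R(e,f,\cdot,\cdot)|^2=32+4|b|^2,\qquad\langle R_e,R_f\rangle=n-2,\qquad|R_{e,f}|^2=8.$$
Now 3) follows from (4) and (5). $\Box$

**Corollary 1.** *If $R$ is 2-stein and $R(e)=R^\circ(e)$ for a unit vector $e$, then $R$ is an $\epsilon$-extension along $\operatorname{span}\{e,Je\}$.*

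**Proof:** Prop. 1 applies with $f=Je$ and $b=J|_W$. $\Box$

**Proposition 2.** *Let $R$ be an $\epsilon$-extension. Then*

1) *$\langle P^\circ,F\rangle=3\epsilon\langle F\omega,\omega\rangle=-\frac12|F|^2$,*
2) *$(E(R)\omega)(e,f)=\frac13|F|^2$,*
3) *$\tau(R)-2\rho|R|^2=\tau(P)-\tau(P^\circ)-6\epsilon|F|^2$.*

**Proof:** Since $R_e=R^\circ_e$, the two tensors have the same constants $(\rho,\mu)$. So $F$ is Ricci-flat, and $|R|=|R^\circ|$ by (3). The latter equation says that $2\langle R^\circ,F\rangle+|F|^2=0$. Summing (6) over a basis gives $\langle R^\circ,F\rangle=3\epsilon\langle F\omega,\omega\rangle$. This proves 1).

For 2) we compare $E(R)$ with $E(R^\circ)=0$. The component $E(R)(e,f,e,f)$ vanishes by Prop. 1, 3). Let $x,y\in W$. In $E(R)(e,f,x,y)$, the only factor without an argument in $U$ is $R(x,y,e_p,e_q)$ in the first sum defining $Q$. Hence
$$E(R)(e,f,x,y)=-\sum_{p,q}R^\circ(e,f,e_p,e_q)F(x,y,e_p,e_q)=-2\epsilon\,(F\omega)(x,y).$$
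Thus $(E(R)\omega)(e,f)=-2\epsilon\langle F\omega,\omega\rangle=\frac13|F|^2$.

For 3) write $R=R'+P$ and $R^\circ=R'+P^\circ$. If $A_1,A_2$ are supported on $W$, then so is $Q(A_1,A_2)$, and hence $\tau(R',A_1,A_2)=0$. It follows that
$$\tau(R)-\tau(R^\circ)=\tau(P)-\tau(P^\circ)+3\langle Q(R'),F\rangle$$
and
$$\langle Q(R'),F\rangle=\langle Q(R^\circ)-Q(P^\circ),F\rangle.$$

Both $R^\circ$ and $P^\circ$ are curvature tensors of complex space forms. So $Q(R^\circ)=2\epsilon(n+2)R^\circ$ and $Q(P^\circ)=2\epsilon nP^\circ$. Therefore
$$\langle Q(R'),F\rangle=4\epsilon\langle P^\circ,F\rangle=-2\epsilon|F|^2.$$
As $\tau(R^\circ)=2\rho|R^\circ|^2=2\rho|R|^2$, we obtain 3). $\Box$

## 2 The 2-jet of the curvature of a 2-stein metric

### 2.1 2-stein jets

**Definition 3.** A **2-stein jet** on $V$ is a triple $(R,B,C)$. Here $R$ is a 2-stein tensor, $Z\mapsto B^Z$ is a linear map and $Z\mapsto C^Z$ is a quadratic map. Both maps take values in the Ricci-flat curvature tensors, and they satisfy

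- (J1) $B^Z(X,Y,\cdot,\cdot)+B^X(Y,Z,\cdot,\cdot)+B^Y(Z,X,\cdot,\cdot)=0$,
- (J2) $\sum_aC^{e_a}=E(R)$,
- (J3) $|B^Z_X|^2+\langle R_X,C^Z_X\rangle=0$ for all $X,Z$.

Applying (2) to (J3) gives
$$|B^Z(X)|^2+\langle R(X),C^Z(X)\rangle=0.\tag{7}$$
Summing (J3) and (7) over a basis and using (J2), we get
$$\sum_a|B^{e_a}_X|^2=-\langle R_X,E(R)_X\rangle,\qquad\sum_a|B^{e_a}(X)|^2=-\langle R(X),E(R)(X)\rangle,\tag{8}$$
$$|B|^2=\tau(R)-2\rho|R|^2.\tag{9}$$

**Proposition 3.** *Let $n\ge5$.*

1) *At every point of a 2-stein manifold of dimension $n$, the tensors $R$, $B^Z=\nabla_ZR$ and $C^Z=\nabla^2_{Z,Z}R$ form a 2-stein jet.*
2) *Every limit of curvature tensors of such manifolds is the first member of a 2-stein jet.*

**Proof:** The derivatives of $R$ are Ricci-flat because the metric is Einstein. (J1) is the second Bianchi identity and (J2) is (5). Extend $X$ to a parallel field along the geodesic with initial velocity $Z$. Then $\operatorname{tr}R_X^2$ is constant, and differentiating it twice gives (J3). This proves 1).

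The conditions in Def. 3 are closed. For 2) it is therefore enough to bound $\nabla R$ and $\nabla^2R$ in terms of $|R|$. Let $c$ denote constants depending only on $n$. By (9), $|\nabla R|^2\le c|R|^3$.

Apply $\Delta$ to (9), in which $\rho$ and $|R|$ are constant. This gives
$$\Delta|\nabla R|^2=3\tau(E(R),R,R)+6\sum_a\tau(\nabla_{e_a}R,\nabla_{e_a}R,R)\le c|R|^4.$$
On the other hand,
$$\tfrac12\Delta|\nabla R|^2=|\nabla^2R|^2+\langle\Delta\nabla R,\nabla R\rangle.$$
By (5) and the Ricci identity, $|\Delta\nabla R|\le c|R|\,|\nabla R|$. Hence $|\nabla^2R|^2\le c|R|^4$. $\Box$

### 2.2 A one-point criterion for local symmetry

Tricerri and Vanhecke [TV] used the Lichnerowicz formula to treat manifolds that have the curvature tensor of an irreducible symmetric space at every point. The following is a one-point version of their argument.

**Lemma 1.** *Let $M$ be a connected 2-stein manifold of dimension $n\ge5$. Suppose that its curvature tensor at one point $p$ is the curvature tensor $S$ of an Einstein symmetric space. Then $M$ is locally isometric to that space.*

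**Proof:** Take a unit speed path starting at $p$ and trivialize the tangent bundle along it by parallel transport. Write the curvature tensor as $S+D(t)$, so that $D(0)=0$. Since $|R|$ is constant, we have $2\langle S,D\rangle=-|D|^2$ and $|D|\le2|S|$. Using $Q(S)=2\rho S$ and (9), we find
$$|D'|^2\le|\nabla R|^2=\tau(S+D)-\tau(S)=-3\rho|D|^2+3\tau(S,D,D)+\tau(D)\le c\,|D|^2,$$
where $c$ depends only on $S$.

Gronwall's lemma gives $D=0$, and the same formula then gives $\nabla R=0$. A locally symmetric space is locally determined by its curvature tensor at a point. $\Box$

## 3 The realization problem

### 3.1 Jets of an extension

**Proposition 4.** *Let $(R,B,C)$ be a 2-stein jet in which $R$ is an $\epsilon$-extension along $U$. Then the following holds.*

1) *Every $B^Z$ vanishes whenever two of its four arguments lie in $U$.*
2) *For every unit vector $u\in U$ we have $\sum_a|B^{e_a}(u)|^2=-\epsilon|F|^2$.*

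**Proof:** Let $u\in U$ be a unit vector. The tensor $E(R)$ is Ricci-flat by (J2). So (8) and Prop. 1 give
$$\sum_a|B^{e_a}_u|^2=-3\epsilon\,E(R)(e,f,e,f)=0.$$
Thus
$$B^Z(u,\cdot,u,\cdot)=0\qquad\text{for all }Z\in V,\ u\in U.\tag{10}$$

Now (J1) yields
$$B^u(X,Y,u,\cdot)=-B^X(Y,u,u,\cdot)-B^Y(u,X,u,\cdot)=0,$$
that is, $B^u(u)=0$.

Let $u'\in U$ be any unit vector. Then $R(u')=R^\circ(u')$ and $u'\wedge Ju'=e\wedge f$. By (6), every Ricci-flat curvature tensor $C'$ satisfies
$$\langle R(u'),C'(u')\rangle=3\epsilon\,(C'\omega)(e,f).\tag{11}$$
The right-hand side does not depend on $u'$. Taking $C'=C^u$ and using (7), we see that $|B^u(u')|$ does not depend on $u'$ either. It vanishes for $u'=u$. Hence
$$B^u(u')=0\qquad\text{for all }u,u'\in U.$$

Applying (J1) to the three vectors $e,f,Z$ now gives $B^Z(e,f,\cdot,\cdot)=0$. Together with (10) and (1), this also gives $B^Z(u,\cdot,u',\cdot)=0$. This proves 1).

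For 2), combine (8), equation (11) with $C'=E(R)$, and Prop. 2, 2). $\Box$

### 3.2 The main theorem

**Theorem 2.** *Let $R$ be a $(-1)$-extension which is the first member of a 2-stein jet. Then*
$$\tau(P)-\tau(P^\circ)\ \ge\ 2\,|P-P^\circ|^2.$$

**Proof:** Choose the orthonormal basis of $V$ to consist of $e$, $f$ and a basis of $W$. By Prop. 4, 1), a nonzero component of $B^Z$ has at most one index in $U$. That index can stand in any of four positions, and the curvature symmetries permute these positions. Therefore Prop. 4, 2) gives
$$|B|^2\ \ge\ 4\sum_a\big(|B^{e_a}(e)|^2+|B^{e_a}(f)|^2\big)=8|F|^2.$$
On the other hand, (9) and Prop. 2, 3) give
$$|B|^2=\tau(P)-\tau(P^\circ)+6|F|^2.\qquad\Box$$

**Theorem 3.** *Let $n\ge6$ and $K\neq\pm J|_W$. Then $R^{J,K}$ has a neighbourhood in the space of algebraic curvature tensors, no element of which is the curvature tensor at a point of a 2-stein manifold.*

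**Proof:** Suppose not. By Prop. 3, 2), the tensor $R^{J,K}$ is then the first member of a 2-stein jet.

Any two orthogonal complex structures on $W$ are conjugate under $\mathrm O(W)$. Hence $P=-(R_0+R^K)$ and $P^\circ$ lie in the same $\mathrm O(W)$-orbit, and $\tau(P)=\tau(P^\circ)$. Thm. 2 gives $P=P^\circ$.

Comparing Jacobi operators, we get $Kx=\pm Jx$ for each $x\in W$. So $W$ is the union of the kernels of $K-J$ and $K+J$. One of these two subspaces must be all of $W$, which contradicts the hypothesis. $\Box$

Together with Example 1 this proves Theorem A.

**Remark 3:** For $R=A^\theta$ one finds $|F|^2=288\sin^2\theta$. The value $|B|^2=6|F|^2=1728\sin^2\theta$ agrees with the value of the Lichnerowicz formula computed in [CS]. The lower bound in the proof of Thm. 2 is $2304\sin^2\theta$.

### 3.3 Metrics whose curvature is everywhere an extension

**Theorem 4.** *Let $M$ be a connected 2-stein manifold of dimension $n\ge5$. Suppose that at each point of a nonempty open set $O$ there are a unit vector $e$ and an orthogonal complex structure $J$ with $R(e)=-(R_0+R^J)(e)$. Then $M$ is locally isometric to $\mathbb CH^{n/2}$.*

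**Proof:** We first choose $e$ and $J$ smoothly. An Einstein metric is real analytic [DK]. So the triples $(x,e,J)$ with $x\in O$ and $R_x(e)=-(R_0+R^J)(e)$ form a real analytic subset of a fibre bundle over $O$. This set is a countable union of submanifolds [BM], and it projects onto $O$. By Sard's theorem, the projection is a submersion at some point of one of these submanifolds. After shrinking $O$, we obtain smooth fields $e$ and $J$.

Put $U=\operatorname{span}\{e,Je\}$ and $F=R+R_0+R^J$. By Cor. 1, the field $F$ vanishes whenever one argument lies in $U$. By the Leibniz rule, $\nabla_ZF$ vanishes whenever two arguments lie in $U$. The same is true of $\nabla_ZR$, by Prop. 4, 1). Hence it is true of $\nabla_ZR^J$.

Write $\dot J=\nabla_ZJ$. For $u\in U$ we get
$$0=(\nabla_ZR^J)_u=3(\dot Ju\otimes Ju+Ju\otimes\dot Ju),$$
so $\dot Ju=0$. For $x,y\in U^\perp$ it follows that
$$0=(\nabla_ZR^J)(e,Je,x,y)=2\langle\dot Jx,y\rangle.$$
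Thus $\nabla J=0$, and the metric is Kähler–Einstein on $O$.

The curvature tensor of a Kähler–Einstein metric satisfies $R\omega=2\rho\omega$. This applies both to $R$ and to $R^\circ=-(R_0+R^J)$, so $F\omega=0$. By Prop. 2, 1), we conclude that $F=0$ on $O$. Lemma 1 finishes the proof. $\Box$

### 3.4 The case of positive curvature

**Theorem 5.** *Let $M$ be a connected 2-stein manifold of dimension $n\ge5$. Suppose that for one unit vector $e\in T_pM$ the eigenvalues of $R_e$ on $e^\perp$ are $4,1,\dots,1$. Then $n$ is even and $M$ is locally isometric to $\mathbb CP^{n/2}$.*

**Proof:** We apply Prop. 1 at $p$ with $\epsilon=1$. Its parts 1) and 3), together with (8), give
$$0\le\sum_a|(\nabla_{e_a}R)_e|^2=-3E(R)(e,f,e,f)=-18\,(n-2-|b|^2).$$
So equality holds in Prop. 1, 2). Hence $n$ is even and $R_p$ is a $(+1)$-extension.

Now Prop. 4, 2) reads
$$0\le\sum_a|(\nabla_{e_a}R)(e)|^2=-|F|^2.$$
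Therefore $R_p=R_0+R^J$, and Lemma 1 applies. $\Box$

**Corollary 2.** *For $K\ne\pm J|_W$, the dual tensor $-R^{J,K}$ does not occur at any point of a 2-stein manifold.*

**Proof:** This tensor satisfies the hypothesis of Thm. 5. By the proof of that theorem, it would have to equal $R_0+R^J$. This forces $K=\pm J|_W$, as in Thm. 3. $\Box$
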